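\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}{\bar\rho}
\newcommand{\bv}{\bar v}
\newcommand{\bmu}{\bar\mu}
\newcommand{\Cx}{C_{\mathrm x}}
\newcommand{\Ck}{C_\kappa}
\DeclareMathOperator{\dv}{div}

\title[A short proof of two large friction limits]{From Euler flows with friction to the Keller--Segel and Cahn--Hilliard equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lattanzio and Tzavaras proved that dissipative weak solutions of the Euler--Poisson and Euler--Korteweg systems converge, as the friction grows, to smooth solutions of the Keller--Segel and Cahn--Hilliard equations. We derive both theorems, with their rate, from one short calculation. Attraction and capillarity enter it only as a symmetric linear operator, and the cancellation behind the estimate becomes an identity at fixed time that can be checked on smooth densities. In the Cahn--Hilliard limit the growth assumption on the internal energy is removed.
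\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many diffusion equations are gradient flows of an energy $\cE$ in the Wasserstein distance \cite{JKO,Otto}, and so take the form
\begin{equation}\label{gf}
\rho_t=\dv\Big(\rho\nabla\frac{\delta\cE}{\delta\rho}\Big).
\end{equation}
Such an equation describes an overdamped fluid. It is the formal limit, as $\e\downarrow0$, of the Euler flow with friction
\begin{equation}\label{euler}
\rho_t+\frac1\e\dv m=0,\qquad
m_t+\frac1\e\dv\frac{m\otimes m}{\rho}=-\frac{m}{\e^2}-\frac1\e\rho\nabla\frac{\delta\cE}{\delta\rho}.
\end{equation}
Lattanzio and Tzavaras \cite{LT} justified this limit on the torus for two energies, both of the type
\begin{equation}\label{energy}
\cE(\rho)=\int\Big(h(\rho)+\tfrac12\rho\,L\rho\Big)dx
\end{equation}
with $h$ convex and $L$ linear and symmetric. In the first example $L\rho=-\Cx c$, where $-\Delta c+\beta c=\rho-\langle\rho\rangle$. Then \eqref{euler} is the attractive Euler--Poisson system and \eqref{gf} is a Keller--Segel model. In the second, $L\rho=-\Ck\Delta\rho$, and one passes from the Euler--Korteweg system to the Cahn--Hilliard equation. Their main results \cite[Theorems 3.9 and 4.3]{LT} state that the relative energy $\Phi$ between a dissipative weak solution of \eqref{euler} and a smooth positive solution of \eqref{gf} obeys
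\[
\Phi(t)\le C\big(\Phi(0)+\e^4\big),\qquad 0\le t\le T .
\]
The aim of this note is to give a simpler proof of these two theorems.

The argument of \cite{LT} builds on \cite{Daf,LT13,GLT}. It regards the limit solution as a forced solution of \eqref{euler}, writes its energy balance and the equations for the difference of the two solutions, and then assembles the relative stress from the resulting terms, once for each system. This scheme is retained in the extensions to nonmonotone pressures \cite{GT}, to variable capillarity \cite{CL}, and to other interaction kernels \cite{CPW,ACC}. For measure-valued solutions of a combined system with adiabatic exponent $\gamma\ge2$ we refer to \cite{GGSW}.

Our proof rests on three observations.
\begin{enumerate}
\item The limit solution need not be inserted into \eqref{euler}. It can serve only as a supply of test functions. The forced system, its energy balance and the difference equations then disappear.
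\item What remains is an expression in the density alone. It can be evaluated at fixed time for an \emph{arbitrary} density, and by continuity for a smooth one. There the symmetry of $L$ settles the matter in two lines, whether $L$ is a smoothing or a differential operator (Lemma \ref{lem:static}). No relative stress has to be assembled, and the two systems become one problem.
\item The coercivity of the relative energy follows in both examples from one application of H\"older's inequality, with a weight whose integral is controlled by the mass (Lemma \ref{lem:pinsker}). This replaces the splitting into small and large densities, the interpolation and the separate ranges of $\gamma$ in \cite{LT}. Elliptic regularity in $L^q$ is not needed either.
\end{enumerate}
Besides calculus we use only the inequalities of H\"older, Sobolev, Poincar\'e and Gronwall.

The method is still that of relative energy, and the functional $\Phi$ and the two test functions are those of \cite{LT}. Using the comparison solution only through test functions is the viewpoint of Feireisl, Jin and Novotn\'y \cite{FJN}. The cancellation in Lemma \ref{lem:static} was explained formally, through second variations, in \cite{GLT}. Symmetry is used in a similar way for convolution kernels in \cite{LT,CPW,ACC}, and bounds such as \eqref{L} below are familiar as commutator estimates for modulated energies \cite{Ser}. Lemma \ref{lem:pinsker} adapts the usual proof of Pinsker's inequality; related weighted estimates appear in \cite{CPW}, and its exponent is the one found in \cite{LT}.

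The note is organized as follows. Section \ref{sec:general} contains the whole calculation, for energies of the form \eqref{energy}. Its hypotheses are checked for the Euler--Poisson system in Section \ref{sec:KS} and for the Euler--Korteweg system in Section \ref{sec:CH}.

\section{A large friction estimate for energies with a quadratic part}\label{sec:general}

\subsection{Preliminaries}
Fix $T>0$. Integrals without limits are taken in $x$ over $\T^n=\mathbb R^n/\mathbb Z^n$, and $\langle f\rangle=\int f$. As in \cite{LT}, whose labels we keep, the internal energy $h\in C[0,\infty)\cap C^2(0,\infty)$ and the pressure $p$ satisfy, for $\rho>0$,
\begin{gather}
p=\rho h'-h,\qquad p'=\rho h''>0, \tag{H}\label{H}\\
|p''|\le A\,p'/\rho . \tag{A$_2$}\label{A2}
\end{gather}
Since $h$ is convex, $p$ extends continuously to $0$ with $p(0)=-h(0)$. We write $g(r|s)=g(r)-g(s)-g'(s)(r-s)$. Hypothesis \eqref{A2} says that $Ah+p$ and $Ah-p$ are convex, so
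\begin{equation}\label{ph}
|p(r|s)|\le A\,h(r|s)\qquad(r\ge0,\ s>0).
\end{equation}
In particular $p(f)$ is integrable whenever $f\geq 0$ and $h(f)$ are.

Let $L$ be a continuous linear operator on $C^\infty(\T^n)$ with $\int fLg=\int gLf$. For a smooth function $f$ and a smooth vector field $\varphi$ put
\[
Q(f)=\frac12\int fLf,\qquad B(f;\varphi)=\int f\,\varphi\cdot\nabla Lf .
\]
We assume that, for $X=H^1(\T^n)$ or for $X=H^{-1}(\T^n)$,
\begin{equation}
|Q(f)|\le C_L\|f\|_X^2,\qquad |B(f;\varphi)|\le C_L\|\varphi\|_{C^2}\|f\|_X^2 . \tag{L}\label{L}
\end{equation}
By polarization, these quadratic forms in $f$ extend continuously to $X$. The potential energy, and the weak form of the term $\nabla p(f)+f\nabla Lf$, are then
\[
\cE(f)=\int h(f)+Q(f),\qquad W(f;\varphi)=B(f;\varphi)-\int p(f)\dv\varphi .
\]
It is convenient to write $m=\e\rho v$, with $v=0$ on the vacuum, and $D=\partial_t+v\cdot\nabla$.

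\begin{definition}\label{def}
A pair $(\rho,m)\in C([0,T];L^1)$ with $\rho\ge0$ and $m=\e\rho v$ is a dissipative solution of \eqref{euler} if $\|\rho\|_X$, $\int|h(\rho)|$ and $\int\rho|v|^2$ are bounded on $[0,T]$ and if, for all $t\in[0,T]$ and all smooth $\psi$ and $\varphi$,
\begin{align}
\Big[\int\rho\psi\Big]_0^t&=\int_0^t\!\!\int\rho\,D\psi\,d\tau,\label{mass}\\
\Big[\e^2\int\rho v\cdot\varphi\Big]_0^t&=\int_0^t\Big(\int\rho v\cdot(\e^2D\varphi-\varphi)-W(\rho;\varphi)\Big)d\tau,\label{mom}\\
\Big[\frac{\e^2}2\int\rho|v|^2+\cE(\rho)\Big]_0^t&\le-\int_0^t\!\!\int\rho|v|^2\,d\tau.\label{diss}
\end{align}
\end{definition}

By \eqref{mass} the mass is constant, and we let $M$ be an upper bound for it.

\begin{remark}\label{rem:def}
In \cite{LT} the equations and the energy inequality are imposed on $[0,\infty)$ in the sense of distributions, with initial data. To obtain \eqref{mass}--\eqref{diss}, use a time cutoff that equals $1$ on $[0,t]$ and falls linearly to $0$ on $[t,t+\eta]$, and let $\eta\downarrow0$. This works for every $t$ as soon as $(\rho,m)$ is continuous in $L^1$ and the total energy is lower semicontinuous in time.
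\end{remark}

Let $\br\ge\delta>0$ be a smooth solution of \eqref{gf} on $[0,T]\times\T^n$, that is,
\begin{equation}\label{bar}
\br_t+\dv(\br\bv)=0,\qquad \bv=-\nabla\bmu,\qquad \bmu=h'(\br)+L\br .
\end{equation}
Here smooth means that the derivatives used below exist and are continuous. Put $\bar m=\e\br\bv$. The relative potential energy and the relative energy are
\begin{align}
\cE(f|\br)&=\cE(f)-\cE(\br)-\int\bmu\,(f-\br)=\int h(f|\br)+Q(f-\br),\label{relE}\\
\Phi(t)&=\frac{\e^2}2\int\rho|v-\bv|^2+\cE(\rho|\br).\label{Phi}
\end{align}
The second equality in \eqref{relE} follows from the symmetry of $L$ for smooth $f$, and in general by mollifying $f$ in the terms that contain $L$.

\subsection{The relative energy inequality}
We begin with the identity at fixed time. It involves neither $\e$ nor a solution of \eqref{euler}.

\begin{lemma}\label{lem:static}
Fix $t\in[0,T]$. Let $f\in L^1\cap X$ be nonnegative with $h(f)\in L^1$, and set $\sigma=f-\br$. Then
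\begin{equation}\label{static}
W(f;\bv)+\int f|\bv|^2-\int\sigma\,\bmu_t=B(\sigma;\bv)-\int p(f|\br)\dv\bv .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H} and \eqref{bar}, $\nabla p(\br)=\br\nabla h'(\br)$ and $(\partial_t+\bv\cdot\nabla)h'(\br)=-p'(\br)\dv\bv$. Hence
\begin{equation}\label{one}
\int\big(p(f|\br)-p(f)\big)\dv\bv=-\int\big(p(\br)+p'(\br)\sigma\big)\dv\bv
=\int\big(f\bv\cdot\nabla+\sigma\,\partial_t\big)h'(\br).
\end{equation}
If $f$ is smooth, then $f\nabla Lf-\sigma\nabla L\sigma=f\nabla L\br+\br\nabla L\sigma$ and $\int\br\bv\cdot\nabla L\sigma=\int\br_tL\sigma=\int\sigma L\br_t$. Hence
\begin{equation}\label{two}
B(f;\bv)-B(\sigma;\bv)=\int\big(f\bv\cdot\nabla+\sigma\,\partial_t\big)L\br .
\end{equation}
Both sides of \eqref{two} are continuous in $f\in L^1\cap X$, so by mollification it holds for every such $f$. Now add \eqref{one} and \eqref{two}, and use $\nabla\bmu=-\bv$.
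\end{proof}

\begin{proposition}\label{prop:rel}
Every dissipative solution satisfies, for $t\in[0,T]$,
\begin{equation}\label{rel}
\big[\Phi\big]_0^t+\int_0^t\!\!\int\rho|v-\bv|^2\,d\tau
\le\int_0^t\Big(B(\rho-\br;\bv)-\int p(\rho|\br)\dv\bv-\e^2\int\rho\,(v-\bv)\cdot D\bv\Big)d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Expanding \eqref{Phi} shows that $\Phi$ is the sum of the four quantities differentiated below. With each line understood as integrated over $(0,t)$, we have
\begin{align*}
\frac d{dt}\Big(\frac{\e^2}2\int\rho|v|^2+\cE(\rho)\Big)&\le-\int\rho|v|^2
&&\text{by \eqref{diss},}\\
\frac d{dt}\Big(-\e^2\int\rho v\cdot\bv\Big)&=\int\rho v\cdot(\bv-\e^2D\bv)+W(\rho;\bv)
&&\text{by \eqref{mom},}\\
\frac d{dt}\int\rho\Big(\frac{\e^2}2|\bv|^2-\bmu\Big)&=\int\rho\,\big(\e^2\bv\cdot D\bv+v\cdot\bv-\bmu_t\big)
&&\text{by \eqref{mass},}\\
\frac d{dt}\Big(\int\br\bmu-\cE(\br)\Big)&=\int\br\,\bmu_t
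&&\text{since }\tfrac d{dt}\cE(\br)=\textstyle\int\bmu\,\br_t .
\end{align*}
The right-hand sides add up to
\[
-\int\rho|v-\bv|^2-\e^2\int\rho\,(v-\bv)\cdot D\bv+\Big\{W(\rho;\bv)+\int\rho|\bv|^2-\int(\rho-\br)\bmu_t\Big\},
\]
and Lemma \ref{lem:static} with $f=\rho(\tau)$ evaluates the braces.
\end{proof}

\subsection{Stability estimate}
The next lemma will supply the coercivity of $\cE(\rho|\br)$ in both applications.

\begin{lemma}\label{lem:pinsker}
Let $1\le a\le2$ and $q=2/(3-a)$. If $a>1$, assume that $\liminf_{r\to\infty}h(r)/r^a>0$. If $f\ge0$, $\int f\le M$ and $\delta\le\br\le R$, then
\[
\|f-\br\|_{L^q}^2\le C\int h(f|\br),
\]
where $C$ depends only on $h$, $a$, $\delta$, $R$ and $M$.
\end{lemma}

\begin{proof}
Consider $G(r,s)=(1+r)^{2-a}\,h(r|s)/(r-s)^2$. Since $h''>0$, it extends across the diagonal to a continuous positive function on $[0,\infty)\times[\delta,R]$. It also stays away from zero as $r\to\infty$, uniformly in $s$. For $a>1$ this is because $h(r|s)=h(r)+O(r)$. For $a=1$ it is because $h(r|s)\ge(h'(R+1)-h'(R))(r-R-1)$ when $r\ge R+1$. Thus $G\ge c_0>0$. As $\frac1q=\frac{2-a}2+\frac12$, H\"older's inequality gives
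\[
\|f-\br\|_{L^q}^2\le\Big(\int(1+f)\Big)^{2-a}\int\frac{(f-\br)^2}{(1+f)^{2-a}}\le\frac{(1+M)^{2-a}}{c_0}\int h(f|\br).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
Assume \eqref{H}, \eqref{A2} and \eqref{L}. Let $(\rho,m)$ be a dissipative solution and $\br\ge\delta>0$ a smooth solution of \eqref{gf}. Suppose that, for some $\Lambda>0$,
\begin{equation}
\int h(\rho|\br)+\|\rho-\br\|_X^2\le\Lambda\,\cE(\rho|\br)\qquad\text{on }[0,T]. \tag{C}\label{C}
\end{equation}
Then, for all $t\in[0,T]$,
\begin{equation}\label{final}
\Phi(t)+\frac12\int_0^t\!\!\int\rho|v-\bv|^2\,d\tau\le C\big(\Phi(0)+\e^4\big),
\end{equation}
where $C$ depends only on $n$, $T$, $M$, $A$, $C_L$, $\Lambda$ and bounds for $\bv$, $\bv_t$, $\nabla\bv$ and $\nabla^2\bv$.
\end{theorem}

\begin{proof}
By \eqref{C}, both terms of $\Phi$ are nonnegative. By \eqref{L}, \eqref{ph} and \eqref{C}, the first two terms under the time integral on the right of \eqref{rel} are at most $C\Phi$. For the third, write $D\bv=\bar b+(v-\bv)\cdot\nabla\bv$ with $\bar b=\bv_t+\bv\cdot\nabla\bv$. Then
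\[
\e^2\Big|\int\rho\,(v-\bv)\cdot D\bv\Big|\le\frac12\int\rho|v-\bv|^2+\frac{\e^4}2M\|\bar b\|_\infty^2+2\|\nabla\bv\|_\infty\Phi .
\]
The left-hand side of \eqref{final} is therefore at most $\Phi(0)+C\e^4+C\int_0^t\Phi\,d\tau$. Since $\Phi$ is bounded, Gronwall's inequality finishes the proof.
\end{proof}

\section{The Euler--Poisson system and its Keller--Segel limit}\label{sec:KS}

Let $n\ge2$, $\Cx>0$ and $\beta\ge0$. We consider
\begin{equation}\label{EP}
\begin{cases}
\rho_t+\frac1\e\dv m=0,\\[2pt]
m_t+\frac1\e\dv\frac{m\otimes m}\rho+\frac1\e\nabla p(\rho)=-\frac1{\e^2}m+\frac{\Cx}\e\rho\nabla c,\\[2pt]
-\Delta c+\beta c=\rho-\langle\rho\rangle,\qquad\langle c\rangle=0,
\end{cases}
\end{equation}
and its limit
\begin{equation}\label{KS}
\br_t=\dv\big(\nabla p(\br)-\Cx\br\nabla\bar c\big),\qquad-\Delta\bar c+\beta\bar c=\br-\langle\br\rangle,\qquad\langle\bar c\rangle=0 .
\end{equation}
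In this section we also assume, with $k>0$,
\begin{gather}
h(\rho)=\frac k{\gamma-1}\rho^\gamma+o(\rho^\gamma)\quad\text{as }\rho\to\infty, \tag{A$_1$}\label{A1}\\
\gamma\ge2-\frac2n\quad\text{if }n\ge3,\qquad\gamma>1\quad\text{if }n=2. \tag{H$_{exp}$}\label{Hexp}
\end{gather}

\subsection{Preliminaries}
Take $X=H^{-1}$ and $Lf=-\Cx c$, where $c$ is the solution with mean zero of $-\Delta c+\beta c=f-\langle f\rangle$. Fourier series show that $L$ is symmetric and that $\|c\|_{H^1}+|\langle f\rangle|\le C\|f\|_{H^{-1}}$. Multiplying the equation for $c$ by $c$ and by $\varphi\cdot\nabla c$, and integrating by parts, we find $Q(f)=-\frac12\Cx\int(|\nabla c|^2+\beta c^2)$ and
\begin{equation}\label{BEP}
B(f;\varphi)=\Cx\int\Big(\big(\tfrac12|\nabla c|^2+\tfrac\beta2c^2+\langle f\rangle c\big)\dv\varphi-\nabla\varphi:\nabla c\otimes\nabla c\Big).
\end{equation}
Thus \eqref{L} holds. Moreover $W(\rho;\varphi)=\int S:\nabla\varphi$, where $S$ is the stress tensor through which the weak form of \eqref{EP} is understood in \cite[Remark 3.2]{LT}.

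Set $a=\min\{\gamma,2\}$ and $q=2/(3-a)$, so that $q\le\gamma$. The conjugate exponent is $q'=2/(a-1)$. By \eqref{Hexp} it is finite, and at most $2n/(n-2)$ if $n\ge3$. Sobolev's inequality gives $H^1\subset L^{q'}$, and by duality
\begin{equation}\label{emb}
\|f\|_{H^{-1}}\le C\|f\|_{L^q}.
\end{equation}

A dissipative weak solution in the sense of \cite[Definition 3.1]{LT} has $\rho\ge0$, finite mass and bounded total energy, and $(\rho,m,c)$ is continuous in time with values in $L^\gamma\times L^1\times H^1$. It satisfies \eqref{EP} and the energy inequality in the sense of distributions. By \eqref{A1} and \eqref{emb}, the quantities $\|\rho\|_X$, $\int|h(\rho)|$ and $\cE(\rho)$ are continuous in time. The kinetic energy is then bounded, and it is lower semicontinuous by Fatou's lemma. By Remark \ref{rem:def}, such a solution satisfies Definition \ref{def}.

\subsection{Convergence to the Keller--Segel system}
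The relative energy \eqref{Phi} now reads
\[
\Phi(t)=\int\Big(\frac12\rho\Big|\frac m\rho-\frac{\bar m}{\br}\Big|^2+h(\rho|\br)-\frac12\Cx(\rho-\br)(c-\bar c)\Big),
\qquad\bar m=-\e\br\,\nabla\big(h'(\br)-\Cx\bar c\big).
\]
Lemma \ref{lem:pinsker} and \eqref{emb} give
\begin{equation}\label{Hminus}
\|\rho-\br\|_{H^{-1}}^2\le C\int h(\rho|\br).
\end{equation}
In particular there is $K>0$, depending only on $n$, $h$, $M$ and the range of $\br$, such that
\begin{equation}\label{K}
0\le\int(\rho-\br)(c-\bar c)\le K\int h(\rho|\br)\qquad\text{on }[0,T].
\end{equation}
The following is \cite[Theorem 3.9]{LT}. Any constant for which \eqref{K} holds may be used in it.

\begin{theorem}\label{thm:KS}
Assume \eqref{H}, \eqref{A1}, \eqref{A2} and \eqref{Hexp}. Let $(\rho,m,c)$ be a dissipative weak solution of \eqref{EP} with mass at most $M$, and let $(\br,\bar c)$ be a smooth solution of \eqref{KS} on $[0,T]$ with $\br\ge\delta>0$. If
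\begin{equation}
\Cx<2/K, \tag{H$_c$}
\end{equation}
then
\[
\Phi(t)\le C\big(\Phi(0)+\e^4\big),\qquad t\in[0,T].
\]
The constant depends only on $n$, $h$, $\beta$, $\Cx$, $K$, $T$, $M$, and on $\br$ and its derivatives. In particular, $\sup_{[0,T]}\Phi\to0$ if $\Phi(0)\to0$ as $\e\downarrow0$.
\end{theorem}

\begin{proof}
By \eqref{K}, $\cE(\rho|\br)\ge(1-\frac12K\Cx)\int h(\rho|\br)$. Together with \eqref{Hminus} this gives \eqref{C}, and Theorem \ref{thm:general} applies.
\end{proof}

\section{The Euler--Korteweg system and its Cahn--Hilliard limit}\label{sec:CH}

Let $\Ck>0$. We consider
\begin{equation}\label{EK}
\begin{cases}
\rho_t+\frac1\e\dv m=0,\\[2pt]
m_t+\frac1\e\dv\frac{m\otimes m}\rho=-\frac1{\e^2}m-\frac1\e\rho\nabla\big(h'(\rho)-\Ck\Delta\rho\big),
\end{cases}
\end{equation}
and its limit
\begin{equation}\label{CH}
\br_t=\dv\Big(\br\,\nabla\big(h'(\br)-\Ck\Delta\br\big)\Big).
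\end{equation}

\subsection{Preliminaries}
Take $X=H^1$ and $L=-\Ck\Delta$, so that $Q(f)=\frac12\Ck\int|\nabla f|^2$. The identity
\[
f\nabla\Delta f=\nabla\big(\dv(f\nabla f)-\tfrac12|\nabla f|^2\big)-\dv(\nabla f\otimes\nabla f)
\]
gives
\begin{equation}\label{BEK}
B(f;\varphi)=-\Ck\int\Big(f\nabla f\cdot\nabla\dv\varphi+\tfrac12|\nabla f|^2\dv\varphi+\nabla\varphi:\nabla f\otimes\nabla f\Big).
\end{equation}
Thus \eqref{L} holds. Moreover $W(\rho;\varphi)$ is the weak form of $\int S:\nabla\varphi$ for the Korteweg stress $S$, in which $\rho\Delta\rho$ stands for $\dv(\rho\nabla\rho)-|\nabla\rho|^2$.

A dissipative weak solution in the sense of \cite[Definition 4.1]{LT} has $\rho\ge0$, and $\rho$, $m$ and the energy density $\frac12|m|^2/\rho+h(\rho)+\frac12\Ck|\nabla\rho|^2$ are continuous in time with values in $L^1$. It satisfies \eqref{EK} and the energy inequality in the sense of distributions. Conservative solutions are the case of equality. As $h$ lies above an affine function, each of the three terms of the energy density is bounded in $L^1$ on $[0,T]$, and $\rho$ is bounded in $H^1$ by Poincar\'e's inequality. By Remark \ref{rem:def}, such a solution satisfies Definition \ref{def}.

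\subsection{Convergence to the Cahn--Hilliard equation}
The relative energy \eqref{Phi}, which is called $\Psi$ in \cite{LT}, now reads
\[
\Phi(t)=\int\Big(\frac12\rho\Big|\frac m\rho-\frac{\bar m}{\br}\Big|^2+h(\rho|\br)+\frac12\Ck|\nabla(\rho-\br)|^2\Big),
\qquad\bar m=-\e\br\,\nabla\big(h'(\br)-\Ck\Delta\br\big).
\]

\begin{theorem}\label{thm:CH}
Assume \eqref{H} and \eqref{A2}. Let $(\rho,m)$ be a dissipative or conservative weak solution of \eqref{EK} with finite energy and mass at most $M$, and let $\br\ge\delta>0$ be a smooth solution of \eqref{CH} on $[0,T]$. Then
\[
\Phi(t)\le C\big(\Phi(0)+\e^4\big),\qquad t\in[0,T].
\]
The constant depends only on $n$, $h$, $\Ck$, $T$, $M$, and on $\br$ and its derivatives. In particular, $\sup_{[0,T]}\Phi\to0$ if $\Phi(0)\to0$ as $\e\downarrow0$.
\end{theorem}

\begin{proof}
Poincar\'e's inequality and Lemma \ref{lem:pinsker} with $a=1$ give
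\[
\|\rho-\br\|_{H^1}^2\le C\Big(\|\rho-\br\|_{L^1}^2+\int|\nabla(\rho-\br)|^2\Big)\le C\,\cE(\rho|\br).
\]
Since also $\int h(\rho|\br)\le\cE(\rho|\br)$, condition \eqref{C} holds and Theorem \ref{thm:general} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:CH} contains \cite[Theorem 4.3]{LT}, where \eqref{A1} is also assumed, with $\gamma\ge2$. For $1<\gamma<2$, Poincar\'e's inequality was already used in \cite{GT}, for solutions of equal mass. Here neither a growth condition nor equality of the masses is required, so the isothermal law $p(\rho)=k\rho$ is included. We also note that inserting \eqref{BEP} or \eqref{BEK} into \eqref{rel} gives the relative energy inequalities of \cite[Theorems 3.3 and 4.2]{LT}.
\end{remark}

\end{document}
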